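\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{Edge Coloring in Subexponential Time\\ for Graphs of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the known general algorithms for edge coloring, the exponent of the running time is almost linear in the number of edges. We show that a large degree makes the problem easier. There are constants $\gamma,K>0$ such that the chromatic index of a simple graph with $n$ vertices and maximum degree $\Delta\ge\log^K n$ can be computed deterministically in time $2^{O(n/\Delta^{\gamma})}$ and polynomial space. The exponent is sublinear in the number of \emph{vertices}, and it is $n^{1-\Omega(1)}$ when $\Delta=n^{\Omega(1)}$. For multigraphs with $m$ edges and $\Delta\ge\log^K m$ we obtain time $2^{O(m/\Delta^\gamma)}$.

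Both results are unconditional. They contrast with list edge coloring, where Kowalik and Soca\l a showed that $n$ vertices suffice to encode a 3-CNF formula with $\Omega(n^2)$ clauses.
\end{abstract}

\section{Introduction}

The chromatic index of a graph is the least number of matchings into which its edges can be partitioned. For a simple graph of maximum degree $\Delta$ it equals $\Delta$ or $\Delta+1$~\cite{vizing}, and telling the two cases apart is NP-complete~\cite{holyer}. For $n$ vertices and $m$ edges, sieving algorithms compute it in time $2^mn^{O(1)}$~\cite{bhk,bhkk}. Akmal and Koana~\cite{ak} lowered the exponent to $m-3n/5$.

Kowalik and Soca\l a~\cite{ks} studied whether an exponent quadratic in $n$ is necessary. They reduced 3-SAT with $N$ clauses to \emph{list} edge coloring of a simple graph with $O(\sqrt N)$ vertices, and concluded that a much faster algorithm for the problem without lists would have to use the symmetry between colors. Their lower bound assumed the Exponential Time Hypothesis, whose refutation has since been announced~\cite{claude,openai}. Combined with recent sparsification lemmas~\cite{packing,kkn}, the new satisfiability algorithms give the exponent $O(m(\log\log m)^4/\sqrt{\log m})$, with or without lists, because a coloring is a packing of $m$ triples. For dense graphs this is still $n^{2-o(1)}$. The reduction of~\cite{ks} also remains an obstacle: exponent $n^{2-\eps}$ for the list version would give exponent $O(N^{1-\eps/2})$ for 3-SAT.

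Here we use the symmetry between colors to save a power of $\Delta$ in the exponent.

\begin{theorem}\label{th:multi}
There are constants $\gamma,K>0$ such that the chromatic index of a multigraph with $m$ edges and maximum degree $\Delta\ge\log^K m$ can be computed deterministically in time $2^{O(m/\Delta^\gamma)}$ and polynomial space.
\end{theorem}

Our main theorem says that in simple graphs the number of edges can be replaced by the number of vertices.

\begin{theorem}\label{th:simple}
There are constants $\gamma,K>0$ such that the chromatic index of a simple graph with $n$ vertices and maximum degree $\Delta\ge\log^K n$ can be computed deterministically in time $2^{O(n/\Delta^\gamma)}$ and polynomial space.
\end{theorem}

Thus dense graphs, which motivated the question, can be handled in time $2^{o(n)}$. For $\Delta\le\log^{0.49}n$ the same follows from the preprints mentioned above, on which our proofs do not depend. We do not obtain subexponential time in the remaining range $\log^{0.49}n<\Delta<\log^Kn$, where exhaustive search takes time $2^{n\log^{O(1)}n}$.

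The closest earlier work is that of Chen, Folz and Shan~\cite{cfs}. They prove the Overfull Conjecture for large graphs and deduce a polynomial algorithm for $\Delta\ge n/4$. They color the edges outside a few dense components subject to parity conditions, and then extend the coloring into the components. We follow this outline, but our components are sparse expanders, there are many of them, and most edges at a vertex may lie outside its component. Ferber and Jain~\cite{fj} found 1-factorizations of regular graphs with a much stronger spectral gap. Like them, we finish with K\H{o}nig's theorem, and we get there by a process in the spirit of R\"odl's nibble~\cite{rodl}. Contracting expanders repeatedly is an idea from algorithms for cuts~\cite{grst,kt}.

\section{Preliminaries}\label{sect:pre}

Let $L$ be the logarithm of the number of edges of the input graph, and let $\ell=L^5$. We assume that $L$ is large. Graphs may have parallel edges but no loops. All graphs, matrices and families of events below have polynomial size $2^{O(L)}$. An event holds \emph{w.h.p.} if it fails with probability at most $2^{-aL}$, where the constant $a$ is as large as our union bounds require.

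For $\beta\le1/\ell$ we write $\alpha\ll\beta$ if $0<\alpha\le\beta^a$ for a sufficiently large constant $a$. In a chain of such relations the constants are fixed from right to left. When we \emph{choose} $\alpha\ll\beta$, we take a fixed power of $\beta$, rounded if necessary. When a parameter $\eta$ is present, $x\approx y$ means $x=(1\pm O(\eta))y$.

\paragraph*{Concentration.}
Besides the inequalities of Chernoff and Azuma we use their matrix versions~\cite{tropp}, with $\|\cdot\|$ the operator norm. If $Z_i$ are independent matrices of mean zero and norm $O(1)$, and both $\|\sum\mathbb{E}Z_iZ_i^T\|$ and $\|\sum\mathbb{E}Z_i^TZ_i\|$ are at most $M$, then w.h.p.\ $\|\sum Z_i\|=O(\sqrt{ML}+L)$ (Bernstein). If $Z_i$ are symmetric martingale differences with $\|Z_i\|\le a_i$, then w.h.p.\ $\|\sum Z_i\|^2=O(L\sum a_i^2)$ (Azuma).

\paragraph*{Expanders.}
Let $H$ be a connected graph with adjacency matrix $A$ and diagonal degree matrix $D$. It is a \emph{$\phi$-expander} if all eigenvalues of $D^{-1/2}AD^{-1/2}$ lie in $[-1+\phi,1-\phi]$, except for $1$ and, if $H$ is bipartite, $-1$. The volume $\vol(U)$ is the sum of degrees in $U$. In a $\phi$-expander, at least $\phi\vol(U)/2$ edges leave any set $U$ with at most half of the total volume.

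Two graphs have the same \emph{type} if both or neither are bipartite. An integer vector on $V(H)$ is \emph{admissible} if its sum is even and, when $H$ is bipartite, its sums over the two sides are equal. A set is admissible if its indicator vector is. The degree vector of any subgraph is admissible.

Let $H$ be a $\phi$-expander and $\eta\ll\phi$. We use three standard facts.
\begin{enumerate}[(E1)]
\item A subgraph, not necessarily spanning, whose vertices keep a $1-O(\eta)$ fraction of their degrees is an $\Omega(\phi)$-expander of the same type. Indeed, its normalized matrix is within $O(\eta)$ of a principal submatrix of the original one.
\item Keep each edge independently with probability $\theta$, where $\theta\deg(v)\ge\ell/\eta^2$ for all $v$. By Bernstein's inequality, w.h.p.\ we get an $\Omega(\phi)$-expander of the same type with degrees $\approx\theta\deg(v)$.
\item Adding edges so that the type is preserved and the degrees grow by a factor of at most $1/\delta$ gives a $\delta\phi$-expander. This follows by comparing Rayleigh quotients.
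\end{enumerate}

\begin{lemma}\label{lem:decomp}
Given a graph with $m$ edges, numbers $\kappa(v)\ge0$ and $\psi\le1/\ell$, one can in polynomial time delete at most $\sum_v\kappa(v)+O(\psi mL)$ edges so that every component with an edge is a $\psi^7$-expander in which $\deg(v)\ge\kappa(v)$ for all $v$.
\end{lemma}

\begin{proof}
Apply three rules to the components for as long as possible. First, if $\deg(v)<\kappa(v)$, delete the edges at $v$.

Second, if the second eigenvalue exceeds $1-\psi^2/2$, Cheeger's inequality~\cite{chung} provides a set $U$ with at most half of the volume and at most $\psi\vol(U)$ leaving edges. Delete them and charge them to the edge ends in $U$. An end is charged only when the volume of its component halves, hence $O(L)$ times.

Third, suppose that the second rule does not apply, and the component is non-bipartite with an eigenvalue below $-1+\psi^7$. Trevisan's algorithm~\cite{trevisan} finds disjoint sets $U_1,U_2$, not both empty, such that at most $\psi^3\vol(U_1\cup U_2)$ edges lie inside one of them or leave their union. By expansion, the other vertices carry at most a $4\psi$ fraction of the volume. Keep only the edges between $U_1$ and $U_2$. This loses an $O(\psi)$ fraction of the edges, and the third rule never applies to the survivors again.
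\end{proof}

A graph is \emph{almost simple} if all its edge multiplicities are at most $3\ell$.

\begin{lemma}\label{lem:factor}
Let $\eta\ll\phi$ and let $H$ be a $\phi$-expander with degrees at least $1/\eta$. Let $f$ be admissible, with $f(v)\approx\theta\deg(v)$. Assume that $\theta=1/2$, or that $H$ is almost simple and $f\equiv1$. Then there is a random subgraph with degree vector $f$ that contains each edge with probability $(1\pm\sqrt\eta)\theta$.
\end{lemma}

\begin{proof}
Let $r(v)=f(v)/\deg(v)-\theta$ and $y=\frac12\sum_{i\ge0}\big(\frac12(I-D^{-1}A)\big)^ir$. Every term has maximum norm $O(\eta\theta)$. By admissibility, $r$ has no component for the eigenvalue $-1$, so the $i$-th term is also at most $2^{O(L)}(1-\phi/2)^i\eta\theta$. Hence $\|y\|_\infty=O(\eta\theta L/\phi)$ and $(I+D^{-1}A)y=r$. The edge weights $x_{uv}=\theta+y_u+y_v=(1\pm\sqrt\eta)\theta$ therefore sum to $f(v)$ at each vertex $v$.

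By the description of the $f$-factor polytope~\cite[Chapter 33]{schrijver}, such a vector $x\in[0,1]^{E(H)}$ is a convex combination of subgraphs with degree vector $f$ provided that $f$ has even sum and $\sum\min(x_e,1-x_e)\ge1$ over every nontrivial cut. For $\theta=1/2$ this follows from expansion. For $f\equiv1$ let $U$ be the side of smaller volume. If $|U|=1$, the sum is $1$. If $2\le|U|\le1/(12\ell\theta)$, every vertex of $U$ contributes at least $1/2$. Otherwise expansion gives at least $\phi|U|/8\ge1$.
\end{proof}

For an almost simple graph $H$ with degrees $\approx d$ and a vector $\xi$ on its vertices, put
\[\|\xi\|_H=\max\big\{\|A\xi\|_\infty/d,\ \|A\diag(\xi)A\|/d^2\big\}.\]
The matrices $Ae_ve_v^TA$ have norm at most $6\ell d$ and sum to $A^2$. So if $\xi$ is a sum of independent vectors of mean zero, with entries in $[-1,1]$ and disjoint supports of size at most four, Bernstein's inequality gives w.h.p.
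\begin{equation}\label{eq:noise}
\|\xi\|_H\le\ell^3/\sqrt d.
\end{equation}
A set $U$ is a \emph{$p$-sample} if $\|\one_U-z\|_H\le\eta p^2$ for some vector $z$ with all entries $\approx p$.

\begin{lemma}\label{lem:sample}
Let $\eta\ll\phi$ and let $H$ be an almost simple $\phi$-expander with degrees $\approx d$. If $U$ is a $p$-sample, then $H[U]$ is an $\Omega(\phi)$-expander of the same type with degrees $\approx pd$. If $H$ is non-bipartite, then the edges between two disjoint $p$-samples form a bipartite $\Omega(\phi)$-expander with degrees $\approx pd$.
\end{lemma}

\begin{proof}
The degrees are given by the first term of $\|\cdot\|_H$. Let $\Pi,\Pi'$ be the coordinate projections onto two $p$-samples, possibly equal, and let $B=\Pi A\Pi'$. Then $BB^T\preceq(1+O(\eta))p\,\Pi A^2\Pi+\eta p^2d^2I$. The matrix $\Pi A^2\Pi$ has the same spectrum as $A\Pi A\preceq(1+O(\eta))pA^2+\eta p^2d^2I$. Thus the singular values satisfy $s_i(B)^2\le p^2s_i(A)^2+O(\eta)p^2d^2$ for all $i$, which gives both statements.
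\end{proof}

\section{Edge Coloring with Hubs}\label{sect:hubs}

Our algorithms work with a more general problem, in which the colors remain interchangeable. An \emph{instance} with $k$ colors consists of a graph of maximum degree at most $k$, a sign $\sigma(v)\in\{-1,1\}$ for each vertex, and a partition of the vertices into \emph{hubs}. Every hub $X$ has a group $\Gamma_X\in\{\Z,\Z_2\}$ and an element $b_X\in\Gamma_X$. A color \emph{covers} $v$ if it appears on an edge at $v$. A \emph{solution} is a proper edge coloring with $k$ colors such that
\[\sum_{v\in X:\ c\text{ covers }v}\sigma(v)=b_X\quad\text{in }\Gamma_X\]
for every hub $X$ and color $c$. Ordinary edge coloring is the case of one hub with group $\Z_2$ and $b_X=0$. Two instances are \emph{equivalent} if both or neither have a solution.

A vertex of degree $k$ is \emph{full}. Every color covers it, so we may change its hub and sign if we adjust the elements $b_X$. To \emph{fill} a vertex $v$, attach to it $k-\deg(v)$ new leaves, placed in its hub with the opposite sign. This gives an equivalent instance. Conversely, if some leaves adjacent to a full vertex share a hub and a sign, we may move the vertex to that hub with the opposite sign and delete the leaves. We call this \emph{unfilling}.

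\subsection{Exchanging colors}

Fix a solution and two colors $a,b$. The edges with these colors form cycles and maximal paths. Give an end $v$ of such a path the value $\sigma(v)$ if $a$ covers it, and $-\sigma(v)$ otherwise. A set of paths is \emph{closed} if in every hub $X$ the values of their ends sum to zero in $\Gamma_X$. \emph{Flipping} a closed set, that is, exchanging $a$ and $b$ on it, gives a solution. The set of all paths is closed, and every closed set can be partitioned into minimal nonempty closed sets, called \emph{blocks}. The next lemma is a form of the description of circuits in signed graphs~\cite{zaslavsky}.

\begin{lemma}\label{lem:blocks}
A block has at most four ends in each hub.
\end{lemma}

\begin{proof}
Pair up the ends in every hub, joining opposite values if the group is $\Z$. Paths and pairs form cycles, each of which is closed. By minimality there is a single cycle, for every such pairing. Suppose it uses three pairs in one hub. Then two of them, traversed as $(x,y)$ and $(x',y')$, have the same value at $x$ and $x'$. Replacing them by $(x,y')$ and $(x',y)$ splits the cycle, a contradiction.
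\end{proof}

To \emph{recolor within} a set $C$ of colors means to change only edges with colors in $C$, giving them colors in $C$. We refer to an application of the following lemma as \emph{mixing} $C$.

\begin{lemma}\label{lem:mix}
Given a solution, a set $C$ of $t\ge2$ colors, and polynomially many tests of the two kinds below, we can recolor within $C$ to get a solution that passes all the tests.
\begin{enumerate}[(a)]
\item A test assigns positive semidefinite matrices $w(v)$ of norm at most $1$, for example numbers in $[0,1]$, to the vertices of one hub. Let $w_c$ be their sum over the vertices covered by $c$, and $\bar w$ the average of $w_c$ over $C$. We require $\|w_c-\bar w\|\le\ell(1+\sqrt{\|\bar w\|})$ for all $c\in C$.
\item A test is a subset $Q$ of one hub. Let $P(v)$ be the set of colors of $C$ not covering $v$. We require that for all $T\subseteq C$,
\[\sum_{v\in Q}\big(|P(v)\cap T|-|P(v)||T|/t\big)^2\le\ell(t+|Q|)|T|.\]
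\end{enumerate}
\end{lemma}

\begin{proof}
In a \emph{round} we group $C$ into pairs, possibly leaving one color out. For each pair we partition the paths into blocks and flip each block independently with probability $1/2$. Let $Y$ be the vertex-by-color matrix recording which colors cover which vertices. The round replaces $Y$ by $Y\Pi+Z$. Here the doubly stochastic matrix $\Pi$ averages the paired columns, and $Z=\frac12\sum_B\pm x_B(e_a-e_b)^T$, where the signs are independent, $a,b$ are the colors of block $B$, and $x_B$ has entries $\pm1$ at the ends of $B$ and zero elsewhere.

For a random pairing, $\mathbb{E}\|\Pi x\|^2\le\|x\|^2/2$ whenever $x\perp\one$. Hence there are $r=O(L)$ pairings for which $\Pi_1\cdots\Pi_r$ is within any desired inverse polynomial of the matrix with all entries $1/t$. Call the corresponding rounds a \emph{sweep}. After a sweep, $Y$ differs from its matrix of row averages by $\sum_jZ_j\Pi_{j+1}\cdots\Pi_r$ and a negligible term.

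Restrict to the rows in $Q$. By Lemma~\ref{lem:blocks}, the two variances in Bernstein's inequality for $Z_j$ are $O(t)$ and $O(|Q|)$. So w.h.p.\ the above difference has squared norm $O(L^4(t+|Q|))$. Applying it to $\one_T$ gives (b).

For (a), let $M=\max_c\|w_c\|$. A signed sum of at most four matrices $w(v)$ has square $\preceq4\sum w(v)$. So in one round $Z$ contributes w.h.p.\ $O(\sqrt{ML}+L)$ to each $w_c$, and $\sqrt M$ grows by $O(\sqrt L)$. A sweep that starts with value $M$ thus ends with $\|w_c-\bar w\|=O(\sqrt{ML^3}+L^3)$, and with a new value at most $\|\bar w\|+M/2+O(L^3)$. After $O(L)$ sweeps $M=O(\|\bar w\|+L^3)$, and one more sweep gives (a).
\end{proof}

\subsection{Cutting edges}

Suppose that some disjoint vertex sets are designated as \emph{classes}. A class is either \emph{single}, consisting of one vertex, or \emph{thin}, consisting of vertices with a common hub and sign. A \emph{class graph} $H$ is a set of edges between distinct classes which is connected when viewed as a graph on the classes it meets. We denote its degrees by $d(u)$ and its multiplicities by $\mu(u,v)$.

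For an instance $I$ and $J\subseteq E(H)$, the instance $I_J$ is obtained by \emph{cutting} $J$. Every edge $xy\in J$ is replaced by two \emph{stubs} $xx'$ and $yy'$, where $x',y'$ are new leaves. All these leaves form one new hub $X$ with $b_X=0$. If $H$ is bipartite, its group is $\Z$ and the sign of $x'$ indicates the side of $x$. Otherwise its group is $\Z_2$. Moreover, if $x$ lies in a thin class, its stub is detached from $x$ and starts at a new leaf with the hub and sign of $x$. We still call it a stub at this class.

Every solution of $I$ gives a solution of $I_J$. In a solution of $I_J$, let $n_c(u)$ be the number of stubs of color $c$ at class $u$, and call $P(u)=\{c:n_c(u)>0\}$ the \emph{palette} of $u$. The equation of the new hub says that every vector $n_c$ is admissible for $H$. The next two sections show when a solution of $I_J$ yields one of $I$.

\section{Coloring an Expander}\label{sect:core}

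In this section all classes are single full vertices, so $H$ is an ordinary subgraph. A \emph{state with hole $J$} is a solution of $I_J$. We view it with the stubs removed by unfilling. Then $J$ is uncolored, $V(H)$ is a hub, $P(v)$ is the set of colors \emph{free} at $v$, and each set $V_c=\{v\in V(H):c\in P(v)\}$ is admissible. Coloring an edge of $J$ with a color free at both ends gives another state. Our goal is the following lemma.

\begin{lemma}\label{lem:core}
Let $1/t\ll\rho\ll\eta\ll\phi\le1/\ell$. Let $I$ have $t$ colors, and let $H$ be an almost simple $\phi$-expander on full vertices of $I$, with degrees $\approx\rho t$. Suppose that in some state with hole $E(H)$ we have $|P(u)\cap P(v)|\ge\rho^3t$ for all $uv\in E(H)$. Then $I$ has a solution.
\end{lemma}

\subsection{Intuition}

The last edges will be colored by K\H{o}nig's theorem, which needs a bipartite graph whose vertices all have the same palette. Flips can create a set of common free colors on a small random set of vertices. We cover $H$ by such sets and reserve edges inside them. The other colors are used up one at a time by random perfect matchings, and we mix before every step so that errors do not accumulate. Mixing may leave a few edges at each vertex whose ends have disjoint palettes. A small set of untouched colors takes care of these.

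\subsection{Using up colors}

Let $J$ be an almost simple spanning subgraph of $H$ with degrees $\approx d$ and adjacency matrix $A$. Mixing $C$ with the tests $w(v)=A_{uv}/(3\ell)$, for all $u$, and $w(v)=Ae_ve_v^TA/(6\ell d)$ gives
\begin{equation}\label{eq:mixed}
\|\one_{V_c}-z\|_J\le\ell^3/\sqrt d\quad\text{for all }c\in C,\qquad\text{where }z_v=|P(v)\cap C|/|C|.
\end{equation}

\begin{lemma}\label{lem:peel}
Let $1/t_1\ll\rho\le\eta\ll\phi\le 1/\ell$. Consider a state, a set $C$ of $t_0\ge t_1$ colors, and an almost simple $\phi$-expander $J$ of uncolored edges that spans $H$ and has its type. Suppose that for some $s\ge-\rho t_1/2$ and all $v$,
\[|P(v)\cap C|\approx\rho t_0\qquad\text{and}\qquad\deg_J(v)-|P(v)\cap C|\approx s.\]
By recoloring within $C$ and giving colors of $C$ to edges of $J$, we can reach a state in which $t_0-t_1$ colors of $C$ are free nowhere, $|P(v)\cap C|\approx\rho t_1$ for all $v$, and the uncolored part of $J$ is a $\phi/2$-expander.
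\end{lemma}

\begin{proof}
We remove one color from $C$ in each step, and restrict palettes to the current set $C$. When $i$ colors remain, let $A_i$ be the adjacency matrix of the current $J$, and put $d_i=\rho i+s\ge\rho i/2$. We stop if some $|P(v)|/i$ moves by more than $\eta\rho$ from its initial value, or $A_i/d_i$ moves by more than $\phi/4$ in norm. Until then, $J$ is a $\phi/2$-expander of the original type with degrees $\approx d_i$.

In a step we mix $C$ to get \eqref{eq:mixed} and to pass test (b) for every neighborhood in $J$. Each $V_c$ is now an admissible $\rho$-sample. Pick $c\in C$ uniformly at random. By Lemmas~\ref{lem:sample} and~\ref{lem:factor}, $J[V_c]$ has a random perfect matching containing each of its edges with probability $(1\pm\sqrt\eta)/(\rho d_i)$. Color this matching with $c$, remove $c$ from $C$, and let $M$ be the adjacency matrix of the matching.

Each $|P(v)|/i$ is a martingale with increments $O(1/i)$, so w.h.p.\ it moves by $O(\sqrt{L/t_1})$ in total. Test (b) with $T=P(u)$ and the Cauchy--Schwarz inequality give
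\[\sum_v(A_i)_{uv}\,\Big||P(u)\cap P(v)|-\frac{|P(u)||P(v)|}{i}\Big|\le\sqrt{6\ell d_i\cdot\ell(i+2d_i)i}\le\eta\rho^2id_i.\]
An edge $uv$ is colored with probability $(1\pm\sqrt\eta)|P(u)\cap P(v)|/(i\rho d_i)$. Hence the absolute row sums of $\mathbb{E}M-\rho A_i/d_i$, and so its norm, are $O(\rho\sqrt\eta)$. The increment
\[A_{i-1}/d_{i-1}-A_i/d_i=(\rho A_i/d_i-M)/d_{i-1}\]
has norm $O(1/(\rho i))$, and its conditional expectation has norm $O(\sqrt\eta/i)$. By Azuma's inequality, w.h.p.\ $A_i/d_i$ moves by $O(L\sqrt\eta+\rho^{-1}\sqrt{L/t_1})<\phi/4$ in total. Thus w.h.p.\ we reach $i=t_1$ without stopping.
\end{proof}

\subsection{Gathering common colors}

Return to the setting of Lemma~\ref{lem:core}. Put $d=\rho t$ and choose integers $\tau,s$ with $1/t\ll1/s\ll1/\tau\ll\rho$.

\begin{claim}\label{cl:gather}
There are $p\in[s^{-8},s^{-1}]$ and $g\le s^{11}$ with the following property. Consider a state, a vector $z$, and a set $T$ of $g$ colors such that $|P(v)\cap T|\ge\rho g/2$ for all $v$ and $\|\one_{V_c}-z\|_H\le d^{-1/3}$ for $c\in T$. Prescribe polynomially many multisets $Q$ of vertices, each of size at least $\sqrt d$ and with multiplicities at most $3\ell$. Then a random procedure recolors within $T$ and outputs $W\subseteq V(H)$ and $S\subseteq T$ with $|S|=s$ such that, for $W^*=\{v\in W:S\not\subseteq P(v)\}$:
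\begin{enumerate}[(i)]
\item each vertex lies in $W$ with probability $p$, and in $W^*$ with probability at most $\eta p$;
\item w.h.p.\ $\|\one_W-p\one\|_H\le d^{-1/4}$, and $\|\one_{V_c}-z\|_H\le d^{-1/4}$ for $c\in S$;
\item w.h.p.\ $|Q\cap W|\approx p|Q|$ and $|Q\cap W^*|=O(\eta p|Q|)$ for every prescribed $Q$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $y_0=1-\rho/2$ and $y_{i+1}=y_i^{3/2}$, and let $r$ be the first index with $y_r\le\eta/s$. Put $\pi_i=y_i^2/100$, $p=\prod_{i<r}(\pi_i/2)$ and $g=2^rs^{10}$. We have $(3/2)^r=O(\rho^{-1}\log s)$ and $\prod_{i<r}y_i^2\ge y_r^4\ge(\eta/s)^6$, so $p$ and $g$ lie in the stated ranges.

Starting with $W_0=V(H)$ and $T_0=T$, we build sets $W_i,T_i$ such that $|T_i|=g/2^i$ and every $v\in W_i$ is covered by at most a $y_i$ fraction of $T_i$. Group $T_i$ into ordered pairs so that, for every $v\in W_i$, both colors cover $v$ in at most a $y_i^2+y_i^2(1-y_i)/4$ fraction of the pairs. A random pairing does this w.h.p., as $|T_i|\ge s^{10}$ and the second summand is at least $s^{-3}$. Let $T_{i+1}$ consist of the first colors of the pairs.

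Independently mark each vertex of $H$ with a plus or with a minus, each with probability $\pi_i$. For every pair, partition the paths into blocks. If a block has exactly one marked end, flip it or not so that the first color is free at that end precisely when the mark is a plus. Flip the other blocks independently with probability $1/2$.

Let $v\in W_i$ be marked with a plus, and consider the pairs with at least one color free at $v$. In each of them the first color ends up free at $v$, unless $v$ shares a block with another marked vertex. That has probability at most $6\pi_i$ by Lemma~\ref{lem:blocks}. Call $v$ \emph{lucky} if it happens in at most a $12\pi_i$ fraction of these pairs. The fraction of $T_{i+1}$ covering a lucky vertex is at most
\[y_i^2+y_i^2(1-y_i)/4+12\pi_i(1-y_i^2)\le y_i^2+y_i^2(1-y_i)/2\le y_{i+1}.\]
By Markov's inequality, a vertex of $W_i$ is marked with a plus and lucky with probability at least $\pi_i/2$. Discard lucky vertices independently to make this probability exactly $\pi_i/2$, and let $W_{i+1}$ be the remaining ones.

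Membership in $W_{i+1}$ depends on at most $2g$ marks, and each mark affects at most $2g$ vertices. So $W_i$ splits into at most $5g^2$ sets, in each of which the memberships are independent. By \eqref{eq:noise} and Chernoff's inequality, w.h.p.\ $\|\one_{W_{i+1}}-\frac{\pi_i}2\one_{W_i}\|_H\le5g^2\ell^3/\sqrt d$, and $|Q\cap W_{i+1}|$ is within $5g^2\ell^2\sqrt{|Q|}$ of $\frac{\pi_i}2|Q\cap W_i|$. For any one pair $(a,b)$ the blocks are flipped independently with probability $1/2$, by the symmetry between plus and minus. So by \eqref{eq:noise} the new $\one_{V_a}$ is within $\ell^3/\sqrt d$ of the old $(\one_{V_a}+\one_{V_b})/2$.

Finally put $W=W_r$. Mix $T_r$ to get \eqref{eq:mixed} for $H$, and so that each color covers at most $y_r|Q\cap W|+O(\ell^2\sqrt{|Q|})$ elements of $Q\cap W$. Let $S$ be a uniformly random $s$-element subset of $T_r$. Since $sy_r\le\eta$ and $1/d\ll1/s$, summing the errors gives (i)--(iii).
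\end{proof}

\subsection{Proof of Lemma~\ref{lem:core}}

Below, ``expander'' means $\Omega(\phi)$-expander, and $V=V(H)$. Note that $|V|\ge d/(4\ell)$.

\paragraph*{Step 1: the parts.}
Put each color into a set $\Phi$ with probability $t^{-1/2}$. W.h.p.\ $|\Phi|\le2\sqrt t$, and the ends of every edge of $H$ have at least $t^{1/3}$ common free colors in $\Phi$. Mix the other colors to get \eqref{eq:mixed} for $H$, with $z_v\approx\rho$. Choose among them $q=\lceil\eta^{-3}/p\rceil$ disjoint random sets of size $g$. W.h.p.\ each satisfies the assumptions of Claim~\ref{cl:gather}.

For $j=1,\ldots,q$ apply the claim to the $j$-th set, and call the outputs $W_j,S_j$. Divide $W_j$ into two sides, by the bipartition of $H$ if there is one and uniformly at random otherwise. Remove $W_j^*$, and then remove random vertices from the larger side until the sides have equal size. Call the resulting sides $K_j^+,K_j^-$ and their union the \emph{part} $K_j$. The prescribed multisets are $V$, all neighborhoods in $H$, their intersections with each earlier $W_i$, and, for $j>1$, the sets $K_1^+$ and $K_1^-$.

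Let $d'=pd$ if $H$ is bipartite, and $d'=pd/2$ otherwise. By \eqref{eq:noise} and Lemma~\ref{lem:sample}, w.h.p.\ the edges between the sides of $W_j$ form an expander with degrees $\approx d'$. In particular the sides have nearly equal sizes. So the removals take an $O(\eta)$ fraction of each neighborhood, and (E1) applies.

Given the earlier choices, a vertex lies in $K_j$ with probability $\approx p$. Hence w.h.p.\ every vertex lies in $\approx\eta^{-3}$ parts. Also, w.h.p.\ for all $j>1$ we have $|K_j^+\cap K_1^+|\ge p^2|V|/5$, and the same bound holds for $K_j^+\cap K_1^-$ if $H$ is non-bipartite.

Let $R_j$ consist of the edges between $K_j^+$ and $K_j^-$ that do not lie inside another part. This excludes $O(\eta^{-3}p^2d)\le\eta d'$ edges at each vertex. So the graphs $R_j$ are edge-disjoint bipartite expanders with degrees $\approx d'$. Their union $R$ has degrees $\approx d_R$, where $d_R=\eta^{-3}d'$ and $t^{0.9}\le d_R\le\eta\rho d$.

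For every $j$ and $c\in S_j$, the set $V_c$ is a $\rho$-sample containing $K_j$, and $V_c\setminus K_j$ is admissible. For these colors in turn, give color $c$ to a perfect matching of $V_c\setminus K_j$ that avoids $R$ and the earlier matchings. It exists by Lemma~\ref{lem:sample}, (E1) and Lemma~\ref{lem:factor}, because at most $2pd+2d_R+qs=O(\eta\rho d)$ edges at a vertex are unavailable. Now $V_c=K_j$ for $c\in S_j$. These colors will not be mixed again.

\paragraph*{Step 2: the edges outside $R$.}
Let $J$ be the graph of uncolored edges outside $R$, which is an expander by (E1). Let $C$ be the set of colors outside $\Phi$ and the sets $S_j$. Then $\deg_J(v)-|P(v)\cap C|\approx-d_R$. Apply Lemma~\ref{lem:peel} with $t_1=\lceil2d_R/\rho\rceil$, and keep in $C$ only the remaining $t_1$ colors.

Now repeatedly mix $C$, with test (b) for all neighborhoods in $J$, and color one edge of $J$ with a color of $C$ free at both ends. Since $R$ is uncolored, we always have $|P(v)\cap C|\ge\rho t_1/3$. When no edge can be colored after mixing, test (b) with $T=P(u)\cap C$ shows that each vertex $u$ has $O(\ell/\rho^4)$ neighbors in $J$. So $J$ has degrees below $t^{1/3}/2$, and we color it greedily from $\Phi$.

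Add $\Phi$ to $C$. The hole is now $R$. From here on, $P(v)$ denotes the palette restricted to $C$. With $\beta_j(v)=\deg_{R_j}(v)-s$ for $v\in K_j$, and $\beta_j(v)=0$ otherwise, we have $|P(v)|=\sum_j\beta_j(v)$. On $K_j$ we have $\beta_j(v)\approx\rho'|C|$, where $\rho'=\rho\eta^3/2$. Also $\beta_j$ has equal sums over $K_j^+$ and $K_j^-$.

\paragraph*{Step 3: dividing the palettes.}
We color $R_q,R_{q-1},\ldots,R_1$ in this order, using Steps 3 and 4 for each. Suppose the hole is $R_1\cup\dots\cup R_j$. We want each $v\in K_j$ to \emph{pick} $\beta_j(v)$ colors of $P(v)$ so that every color is picked equally often in $K_j^+$ and $K_j^-$. For $j=2$ we also want the unpicked colors to be balanced in this sense between $K_1^+$ and $K_1^-$, which is automatic if $H$ is bipartite. Then for $j=1$ every vertex simply picks all its colors.

Let $j\ge2$ and $Q=K_j^+\cap K_1^+$. Let $Q'=K_2^+\cap K_1^-$ if $j=2$ and $H$ is non-bipartite, and $Q'=\emptyset$ otherwise. Mix $C$ with test (b) for $Q$ and $Q'$, and with the boundedly many scalar tests used below. Let each vertex of $K_j\setminus(Q\cup Q')$ pick its colors uniformly at random. Denote by $f_c$ the number of these vertices picking $c$ in $K_j^-$ minus the number in $K_j^+$.

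If $Q'=\emptyset$, color $c$ must be picked $x_c=f_c$ times in $Q$. Otherwise let $f'_c$ be the number of vertices of $K_1^+$ at which $c$ is free and not yet picked, minus the same number for $K_1^-$. Then $c$ must be picked $x_c=(f_c+f'_c)/2$ times in $Q$ and $(f_c-f'_c)/2$ times in $Q'$. These are integers, since $f_c+f'_c\equiv|V_c|\equiv0\pmod2$. We treat $Q$, as the argument for $Q'$ is identical.

Write $b=\sum_{v\in Q}\beta_j(v)\approx\rho'|C||Q|$. Summing the definitions gives $\sum_cx_c=b$. The expectations of $f_c$ and $f'_c$ are differences of sums over $V_c$ with fixed weights in $[0,1]$. So test (a) and Chernoff's inequality give $x_c=b/|C|\pm O(\ell\sqrt{|V|})=(1\pm o(1))b/|C|$. By the max-flow min-cut theorem, it remains to verify that for every $T\subseteq C$,
\begin{equation}\label{eq:hall}
\sum_{c\in T}x_c\le\sum_{v\in Q}\min\{\beta_j(v),|P(v)\cap T|\}.
\end{equation}
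Put $y_v=|P(v)\cap T|/|P(v)|$, $y=|T|/|C|$ and $y'=\min(y,1-y)$. Use test (a) with weights $\beta_j(v)/|P(v)|$ and test (b), for the smaller of $T$ and $C\setminus T$. They give
\[\sum_{c\in T}x_c=yb\pm o(y'b),\qquad\sum_{v\in Q}\beta_j(v)y_v=yb\pm o(y'b),\qquad\sum_{v\in Q}\beta_j(v)(y_v-y)^2=o(y'b).\]
Since $Q\subseteq K_1$, we have $\beta_j(v)\le0.6|P(v)|$ on $Q$. So the right side of \eqref{eq:hall} is at least
\[\sum_{v\in Q}\beta_j(v)\big(y_v+\tfrac23y_v(1-y_v)\big)=yb+\tfrac23y(1-y)b-o(y'b),\]
which proves \eqref{eq:hall}.

\paragraph*{Step 4: coloring $R_j$.}
Cut $R_1\cup\dots\cup R_{j-1}$ as a subset of $H$. Give its stubs at $v$ the unpicked colors of $P(v)$ and the colors of those $S_i$, $i<j$, for which $v\in K_i$. In the resulting instance we have a state for the bipartite graph $R_j$, in which the free colors at $v$ are the picked ones and $S_j$.

Apply Lemma~\ref{lem:peel} to $R_j$, with parameters $\rho'$ and $s$, until $\tau$ colors remain. Mix them to get \eqref{eq:mixed}. Each is now free on a $\rho'$-sample of an expander with degrees $\approx s$. As $\tau\le\eta\rho's$, we can use them up by disjoint perfect matchings, as in Step 1. What is left of $R_j$ is $s$-regular and bipartite, so K\H{o}nig's theorem colors it with $S_j$.

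We have obtained a state for $H$ with hole $R_1\cup\dots\cup R_{j-1}$, having recolored only within $C$. After $j=1$ we have a solution of $I$. This proves Lemma~\ref{lem:core}.

\section{Restoring Cut Edges}\label{sect:restore}

We now extend Lemma~\ref{lem:core} to general class graphs, and then show how to obtain its assumption on common colors.

\begin{lemma}\label{lem:lift}
Let $1/k\ll\eps\ll\phi\le1/\ell$. Let $I$ have $k$ colors, and let a class graph $H$ be a $\phi$-expander with $d(u)\ge\phi k$ and $\mu(u,v)\le\eps d(u)d(v)/k$ for all $u,v$. Let the vertices in thin classes have degree at most $\eps k$ in $I$. Suppose that $I_{E(H)}$ has a solution in which:
\begin{enumerate}[(a)]
\item $n_c(u)\le d(u)/(\phi k)$ for all $c$ and $u$;
\item $\sum_cn_c(u)n_c(v)\ge\phi\, d(u)d(v)/k$ for all adjacent $u,v$;
\item for every color $c$ and thin class $u$, at most $\eps d(u)$ edges of $H$ end at vertices of $u$ covered by $c$.
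\end{enumerate}
Then $I$ has a solution.
\end{lemma}

\begin{proof}
Choose $\eps\ll1/t\ll\rho\ll\eta\ll\phi$. We may assume that all classes are thin. Indeed, we can fill a single class and replace it by $k$ leaves, one for each of its edges, forming a hub with group $\Z$, positive signs and $b_X=1$.

\emph{Splitting the colors.} Let $t\le k/2^r<2t$ and $k_i=k/2^i$. Give each color and each edge of $H$ an independent random string of $r$ bits, indexed from $0$. Independently declare bit $i$ of each edge \emph{loose} with probability $k_i^{-1/4}$. These probabilities sum to $O(t^{-1/4})$. For a string $w$ of length $i$, let $C_w$ be the set of colors whose string starts with $w$. Let $F_w$ consist of the edges whose first $i$ bits agree with $w$ and are not loose. Let $F_w^+$ consist of those for which each of the first $i$ bits agrees with $w$ or is loose.

For each $i$ we partition $H$ into graphs $H_w$, $|w|=i$, with $F_w\subseteq H_w\subseteq F_w^+$ and degree vector $\sum_{c\in C_w}n_c$. Given $H_w$, let $F$ be the set of edges of $F_w$ whose bit $i$ is loose. By (E2), w.h.p.\ $F$ is an expander of the type of $H$ with degrees $\approx k_i^{3/4}d(u)/k$. Send each edge of $H_w\setminus F$ to $H_{w0}$ or $H_{w1}$ according to its bit $i$, which has not been used so far. The degrees still missing in $H_{w0}$ form an admissible vector $f$. By (a) and Chernoff's inequality, w.h.p.
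\[f(u)=\tfrac12\deg_F(u)\pm O\big(\ell\sqrt{k_i}\,d(u)/(\phi k)\big)\approx\tfrac12\deg_F(u).\]
So Lemma~\ref{lem:factor} divides $F$ as required.

Fix $w$ of length $r$. Let $I^w$ be the instance with colors $C_w$ and the hubs of $I$, whose edges are those of $H_w$ and the edges outside $H$ with colors in $C_w$. It suffices to solve every $I^w$. The following hold w.h.p.
\begin{itemize}
\item $|C_w|\approx k_r$, and $H_w$ is an expander of the type of $H$ with degrees $\approx2^{-r}d(u)$, by (E1) and (E2).
\item $\sum_{c\in C_w}n_c(u)n_c(v)\ge2^{-r-1}\phi\,d(u)d(v)/k$ for adjacent $u,v$, by (a) and (b).
\item Every vertex in a class has degree at most $\ell$ in $I^w$.
\item Each class $u$ has at most $\ell+d(u)/k$ \emph{crowded} vertices, meaning those that meet $H_w$ and have degree at least two in $I^w$.
\end{itemize}
For the last item, fix $C_w$. A crowded vertex has two edges in $F_w^+$, or has one and is covered by a color of $C_w$. These events are independent within a class. By the degree bound and (c), their expected number is $O(\eps t^2d(u)/k)$.

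\emph{Splitting the classes.} Create $r_u=\lceil d(u)/(\rho k)\rceil$ \emph{copies} of each class $u$. Then $r_u\ge1/\eta$, and both $n_c(u)$ and the number of crowded vertices in $u$ are at most $\eta r_u$. Send every end of an edge of $H_w$ to an independent random copy of its class. W.h.p.\ the resulting graph $\tilde H$ has degrees $\deg_{H_w}(u)/r_u\pm\ell\sqrt t\approx\rho|C_w|$. Its multiplicities are at most $\ell$, since even for $F_w^+$ their expectations are $O(\eps t)$. Its adjacency matrix is within $\ell\sqrt t$ of its expectation, whose normalization has the same nonzero eigenvalues as that of $H_w$.

Assign the crowded vertices of each class to distinct copies, and move their edge ends there. W.h.p.\ every copy gains and loses $O(\ell)$ ends. The adjacency matrix is $S^T\Lambda S$, where $S$ is the incidence matrix between ends and copies and $\Lambda$ exchanges the two ends of each edge. Here $\|S\|=O(\sqrt t)$, and the move changes $S$ by $O(\sqrt\ell)$ in norm. Thus $\tilde H$ is now an almost simple expander of the type of $H$, with degrees $\approx\rho|C_w|$.

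Call a color \emph{forbidden} at a copy if it covers the crowded vertex assigned to it. For each $u$ and $c\in C_w$, put $c$ in the palettes of $n_c(u)$ copies of $u$, chosen at random among those where it is not forbidden. At most $\ell$ colors are forbidden at a copy, so the expected palette sizes within a class differ by at most $\ell$. Hence w.h.p.\ $|P(x)|=\deg_{\tilde H}(x)\pm O(\ell\sqrt t)$ for every copy $x$. Also w.h.p.\ $|P(x)\setminus P(x')|\ge\rho t/2$ for distinct copies of one class, and $|P(x)\cap P(y)|\ge\phi\rho^2|C_w|/3$ for copies of adjacent classes. Within each class, move colors from palettes that are too large to palettes that are too small, avoiding forbidden colors, until $|P(x)|=\deg_{\tilde H}(x)$. Each palette changes by $O(\ell\sqrt t)$ colors, so this is always possible, and adjacent copies keep $\rho^3|C_w|$ common colors.

In $I^w$, identify the vertices whose edges of $H_w$ end at the same copy. They share a hub and a sign, so any solution of the new instance solves $I^w$. Fill the identified vertices. The palettes define a state with hole $E(\tilde H)$, and Lemma~\ref{lem:core} finishes the proof.
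\end{proof}

The rest of the instance may force two adjacent classes to have disjoint palettes. The next lemma shows that if the edges in question start out colored, only a few of them have to stay uncut.

\begin{lemma}\label{lem:lists}
Let $1/k\ll\eps\ll\phi\le1/\ell$. Let $H$ be a class graph, $J_0\subseteq E(H)$, and let $\mathcal U$ be a set of classes containing both ends of every edge outside $J_0$. Suppose $d(u)\le3k$ and $\mu(u,v)\le\eps k$ for $u,v\in\mathcal U$. Consider a solution of $I_{J_0}$ in which each $u\in\mathcal U$ sees at least $\phi k$ colors on its stubs and uncut edges of $H$.

Then there is a set $B$ of pairs from $\mathcal U$, with each class in at most $\phi^{-3}$ pairs, for which the following holds. Let $J$ consist of $J_0$ and all edges of $H$ not joining a pair of $B$. Then $I_J$ has a solution such that:
\begin{enumerate}[(i)]
\item $|P(u)\cap P(v)|\ge\phi^3k$ for every pair from $\mathcal U$ outside $B$;
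\item for a fixed pairing of the colors, each edge or stub has its original color or the color paired with it;
\item a class outside $\mathcal U$ that had at least $x\ge\ell$ stubs of every color still has at least $x/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=\phi^2k/20$. Pair the colors so that, for any two classes of $\mathcal U$, at least $5\theta$ color pairs are seen by both. A random pairing does this w.h.p. Cut all of $H$, giving new stubs the color of their edge, and fix a partition into blocks for each color pair. A block contains at most four stubs by Lemma~\ref{lem:blocks}. Let $\lambda(u,v)$ count the color pairs for which some block contains stubs at both $u$ and $v$. Then $\sum_v\lambda(u,v)\le9k$ for $u\in\mathcal U$.

Suppose we restore an edge outside $J_0$. This affects only the blocks containing its stubs or ending at its endpoints, which are at most four blocks of one color pair. Their union becomes a closed set, which we partition into blocks again. The values $\lambda(u,v)$ thereby increase by at most $\binom{16}2=120$ in total.

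For $i=0,\ldots,r$, where $r=O(L)$ is large enough, add to $B$ all new pairs from $\mathcal U$ with $\lambda(u,v)\ge(1+i/r)\theta$, and restore their edges outside $J_0$. Let $m_i$ pairs be added in phase $i$. Each pair added in the next phase has gained at least $\theta/r$, so $m_{i+1}\le120\eps km_ir/\theta\le m_i/2$. Hence $m_r=0$, and at the end $\lambda(u,v)<2\theta$ outside $B$. A class enters at most $9k/\theta$ pairs per phase, so at most $\phi^{-3}$ in total, and it loses at most $\eps k\phi^{-3}\le\theta/2$ stubs.

Now flip every block independently with probability $1/2$. For a pair $u,v$ outside $B$, there are at least $2\theta$ color pairs in which $u$ and $v$ have stubs in different blocks. Each of them independently yields a common color with probability at least $1/2$. So Chernoff's inequality gives (i). It also gives (iii), and (ii) is clear.
\end{proof}

\section{An Algorithm for Multigraphs}\label{sect:multi}

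A \emph{split} of an instance with $k$ colors is a partition $E_1,E_2$ of its edges together with numbers $k_1,k_2\ge k/3$ of sum $k$. It is \emph{good} if for $j=1,2$ the instance with the same hubs, edge set $E_j$ and $k_j$ colors has a solution. An instance with a good split has a solution. We show that conversely some good split has a short description.

\begin{lemma}\label{lem:split}
There is a constant $0<\alpha\le1/2$ with the following property. Let $I$ have $k\ge\ell^{1/\alpha}$ colors, $m$ edges and $h$ hubs, and put $N=h+m/k$. In time $2^{O(Nk^{1-\alpha}L)}$ and polynomial space one can enumerate splits satisfying
\begin{equation}\label{eq:size}
|E_j|/k_j\le(1+1/L)m/k+\ell^3h\qquad(j=1,2)
\end{equation}
such that, if $I$ has a solution, one of them is good.
\end{lemma}

\subsection{Construction}

Let $\delta_0=k^{-\alpha}$ and choose $\delta_3\ll\delta_2\ll\delta_1\ll\delta_0$. For small $\alpha$ we have $1/k\ll\delta_3$. The \emph{level} of an edge is the least $i\in\{0,1,2\}$ such that neither endpoint has degree in $(\delta_{i+1}k,\delta_ik]$. We treat each level separately. Write $\delta=\delta_i$ and choose $\delta_{i+1}\ll\eps\ll\phi\ll\delta$.

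Each vertex of degree above $\delta k$ is a single class. Greedily pack the vertices of degree at most $\delta_{i+1}k$ into $O(N)$ thin classes, each of total degree at most $k$. There are $O(N/\delta)$ classes in all. If at least $\eps k$ edges of level $i$ join two classes, or lie inside one class, they form a \emph{bundle}. There are at most $N/\eps$ bundles, and we fix an order on each.

Discard the other edges of level $i$ inside classes. To the remaining edges of level $i$, viewed as a graph on the classes, apply Lemma~\ref{lem:decomp} with $\psi=\delta^2$ and $\kappa\equiv\delta^2k$. Call the resulting expanders \emph{clusters}. Only $O(\delta Nk)$ edges of level $i$ lie in no bundle or cluster.

A \emph{description} consists of:
\begin{itemize}
\item the number $k_1$;
\item a set $Z$ of $O(\delta_0Nk)$ edges, containing those in no bundle or cluster, and the set $Z\cap E_1$;
\item a number $x$ for each bundle, and a vector $f$ on the classes of each cluster.
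\end{itemize}
We decode it as follows. In a bundle, an edge outside $Z$ goes to $E_1$ if it is among the first $x$ edges. In a cluster, a fixed polynomial-time $f$-factor algorithm~\cite{schrijver} finds a subgraph with degree vector $f$ among the edges outside $Z$, and this subgraph goes to $E_1$. All other edges outside $Z$ go to $E_2$.

A description has $O((\delta_0Nk+N/\delta_3)L)=O(Nk^{1-\alpha}L)$ bits. We enumerate all descriptions, skipping those that do not decode to a split satisfying \eqref{eq:size}.

\subsection{Existence of a good split}

Suppose $I$ has a solution. Mix all colors, testing the indicators of all hubs and thin classes. Then every color covers at most $4\ell$ vertices of each class, and its number of edges is at most the right side of \eqref{eq:size}.

Put each color in $C_1$ or $C_2$ at random, and split the edges accordingly. In a cluster $H$, one color contributes a matrix of norm at most $4\ell/(\delta^2k)$ to the normalized adjacency matrix. By Bernstein's inequality, w.h.p.\ each $H_j=H\cap E_j$ is an $\Omega(\delta^{14})$-expander of the type of $H$, with at least a third of every degree. Fix such a good split, which satisfies \eqref{eq:size}.

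We process the bundles and clusters one by one, fixing their parts of the description. Each step keeps the split good, preserves $|E_1|$, and moves between $E_1$ and $E_2$ only edges of the bundle or cluster at hand. Before each step we mix $C_1$ and $C_2$ separately, so that again every color covers at most $4\ell$ vertices of each class.

\paragraph*{Bundles.}
Let $x$ be the number of edges of the bundle in $E_1$. Suppose that $y$ of the first $x$ edges lie in $E_2$, so that $y$ of the later ones lie in $E_1$. Exchanging the colors of two misplaced edges, one of each kind, preserves the hub equations. It also keeps the coloring proper, unless the color of one of them covers a thin endpoint of the other. At most $16\ell\delta_{i+1}ky$ of the $y^2$ pairs are excluded in this way. So we can exchange until $y\le16\ell\delta_{i+1}k$. Put the remaining misplaced edges in $Z$. Over all bundles of the level these are at most $\delta Nk$ edges.

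\paragraph*{Clusters.}
For $j=1,2$ apply Lemma~\ref{lem:lists} to $H_j$ in the $j$-th instance of the split, with $J_0=\emptyset$, all classes in $\mathcal U$, and parameters $\phi$ and $3\eps$. This is possible because every class sees at least $\delta^2k/(12\ell)$ colors. We obtain sets $B_j,J_j$ and a solution with $J_j$ cut.

Put in $Z$ the edges of $H$ that join a pair of $B_1\cup B_2$. There are at most $2\eps k\phi^{-3}$ of them at each class. Also put each edge of $H$ in $Z$ with probability $\delta$. Over all clusters of the level this adds $O(\delta Nk)$ edges. By (E2) and (E1), w.h.p.\ $J_j\cap Z$ is an $\Omega(\delta^{14})$-expander of the type of $H$, with an $\Omega(\delta)$ fraction of every degree.

Let $f$ be the degree vector of $H_1\setminus Z$, and redistribute the edges of $H\setminus Z$ as the decoder does. This turns $J_j$ into a set $J'_j$ with the same degrees on the classes. The key point is that cutting $J'_j$ in the new instance gives the \emph{same} instance as cutting $J_j$ in the old one, and for that instance we have a solution.

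We check the assumptions of Lemma~\ref{lem:lift} for $J'_j$, with parameters $\phi^4$ and $\sqrt\eps$. The graph is an $\Omega(\delta^{15})$-expander by (E3). Its degrees lie between $\delta^2k/4$ and $k$, and its multiplicities are below $\eps k$. No edge of $J'_j$ joins a pair of $B_j$, so Lemma~\ref{lem:lists}(i) gives (b). By Lemma~\ref{lem:lists}(ii), each color has at most $8\ell$ stubs at a class and covers at most $8\ell$ of its vertices. As thin vertices have degree at most $\delta_{i+1}k$, this gives (a) and (c). Hence the new split is good.

After the last step we have a good split that is the decoding of a description. This proves Lemma~\ref{lem:split}.

\subsection{Proof of Theorem~\ref{th:multi}}

Consider an instance with $m$ edges, $h$ hubs and $k\ge\ell^{2/\alpha}$ colors. Try all splits from Lemma~\ref{lem:split} and solve both halves recursively. Once at most $\sqrt k$ colors remain, try all colorings. The depth is $O(L)$, so by \eqref{eq:size} the parameter $N$ never exceeds $\ell^4(h+m/k)$. In particular, the instances at the bottom have at most $\ell^4(h+m/k)\sqrt k$ edges. The space is polynomial and the total time is
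\begin{equation}\label{eq:time}
2^{(hk+m)\,k^{-\alpha}\,\ell^{O(1)}}.
\end{equation}
For Theorem~\ref{th:multi} take $h=1$ and try $k=\Delta,\ldots,2\Delta-1$. The bound follows with $\gamma=\alpha/2$ and $K$ large enough.

\section{An Algorithm for Simple Graphs}\label{sect:simple}

For simple graphs we first shrink the instance in polynomial time, by repeating the following lemma.

\begin{lemma}\label{lem:shrink}
There is a constant $K_0$ with the following property. Let $I$ have $k\ge\ell^{K_0}$ colors, $h$ hubs and $m\ge hk\ell^{K_0}$ edges. Suppose its graph is simple and has at most $n$ vertices of degree at least two. In polynomial time one can either correctly reject $I$, or find an equivalent instance with $k$ colors, at most $m/2$ edges and at most $h+\ell^{K_0}n/k$ hubs, whose graph has the same two properties.
\end{lemma}

\subsection{Merging hubs}

\begin{claim}\label{cl:merge}
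Suppose an instance has $\mu\ge4k$ isolated edges, each with one end of sign $\sigma_1$ in hub $X$ and the other of sign $\sigma_2$ in hub $Y$, where possibly $X=Y$. We can either reject it, or delete these edges and merge $X$ with $Y$ to get an equivalent instance. The signs in each hub are all kept or all reversed.
\end{claim}

\begin{proof}
Reject unless $\sum_{v\in X}\sigma(v)\deg(v)=kb_X$ in $\Gamma_X$, and likewise for $Y$. These conditions are the sums of the hub equations over all colors.

Given a coloring of the other edges, let $x_c\in\Gamma_X$ and $y_c\in\Gamma_Y$ be the amounts missing in the equations for color $c$. The number $z_c$ of isolated edges of color $c$ must satisfy $\sigma_1z_c=x_c$ and $\sigma_2z_c=y_c$ if $X\ne Y$, and $(\sigma_1+\sigma_2)z_c=x_c$ if $X=Y$. For $X\ne Y$, an integer $z_c$ exists exactly when $\sigma_1x_c=\sigma_2y_c$, read in $\Z$ if both groups are $\Z$ and in $\Z_2$ otherwise. For $X=Y$ the condition is $x_c=0$, read in $\Gamma_X$ if $\sigma_1\ne\sigma_2$ and in $\Z_2$ otherwise. We take this as the equation of the merged hub.

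Suppose the new instance has a solution. If the numbers $z_c$ are determined at most modulo two, choose them in $\{0,1\}$ and give all remaining isolated edges one color. The initial test guarantees the right parity. Otherwise the integers $z_c$ are determined, and they sum to $\mu$ by the same test. Take a solution minimizing $\sum z_c^2$. Flipping all blocks for colors $a,b$ exchanges $z_a$ and $z_b$. By Lemma~\ref{lem:blocks}, one block changes $z_a$ by at most four, and it preserves $z_a+z_b$. So minimality forces $|z_a-z_b|\le4$. Since $\mu\ge4k$, all $z_c$ are nonnegative, and we can color the isolated edges.
\end{proof}

\subsection{Construction}

Let $\delta_0=1/\ell$ and choose $\ell^{-K_0}\ll\delta_{100}\ll\dots\ll\delta_1\ll\delta_0$. For some $i<100$, at most $m/50$ edges meet vertices of degree in $(\delta_{i+1}k,\delta_ik]$. Put $\delta=\delta_i$ and $\eps=\delta_{i+1}$.

Fill every vertex of degree above $\delta k$ and make it a single class. There are at most $2m/(\delta k)$ of them, so the graph now has at most $3m/\delta$ edges. Greedily give each vertex of degree at most $\eps k$, including the new leaves, one of $100$ labels, so that at most $m/100$ edges join equal labels. Vertices with the same hub, sign and label form a thin class.

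Apply Lemma~\ref{lem:decomp} to the edges between distinct classes, with $\psi=\delta^2$, $\kappa=\delta^2k$ for single classes, and $\kappa=k/\eps$ for thin classes. It deletes at most $2\delta m+200hk/\eps+O(\delta mL)=o(m)$ edges. Call the resulting expanders \emph{clusters}, and let $Z$ be the set of edges in no cluster. Then $|Z|\le m/25$. A full vertex is \emph{exposed} if at least $k/3$ of its edges lie in $Z$. At most $6|Z|$ edges meet exposed vertices.

In each cluster $H$, cut the set $J_0$ of all its edges except those joining an exposed vertex to another full vertex. Remove the stubs at full vertices by unfilling. The stubs at a thin class are at least $k/\eps\ge4k$ isolated edges, and we remove them by Claim~\ref{cl:merge}. Finally delete the isolated vertices.

At most $7|Z|\le m/2$ edges remain. The graph is simple, and no new vertex has degree above one. The new hub of a cluster with a thin class is merged with an old hub. Any other cluster has at least $\delta^2k$ full vertices, because the graph is simple. So the number of hubs grows by at most $n/(\delta^2k)$.

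\subsection{Equivalence}

We only need to show that cutting $J_0$ in one cluster $H$ cannot make an unsolvable instance solvable. Take a solution of the cut instance. Mix all colors with two tests for each thin class $u$ of $H$. The first is the indicator of the leaves in the new hub that belong to stubs at $u$. The second assigns to $v\in u$ the number of edges of $H$ at $v$ divided by $\eps k$. Their averages are $d(u)/k$ and at most $d(u)/k$, respectively, and $d(u)/k\ge1/\eps$. So every color has between $d(u)/(2k)$ and $2d(u)/k$ stubs at $u$, and at most $2\eps d(u)$ edges of $H$ end at vertices of $u$ that it covers.

Apply Lemma~\ref{lem:lists} with $\phi=\delta^{14}$, taking for $\mathcal U$ the single classes of $H$. The resulting set $J$ misses at most $\phi^{-3}$ edges at each single class and none at thin classes. By (E1) it is an $\Omega(\phi)$-expander of the same type.

We check the other assumptions of Lemma~\ref{lem:lift} for $J$, with parameters $\phi^4$ and $4\eps$. Two single classes are joined by at most one edge, and if $v$ is thin then $\mu(u,v)\le d(u)\le\eps d(u)d(v)/k$. Conditions (a) and (c) follow from Lemma~\ref{lem:lists}(ii). For (b), consider an edge $uv$ of $J$.
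\begin{itemize}
\item If $v$ is thin, Lemma~\ref{lem:lists}(iii) gives $\sum_cn_c(u)n_c(v)\ge d(u)d(v)/(4k)$.
\item If both ends are single and neither is exposed, their palettes have at least $2k/3-\phi^{-3}$ colors each, so they share at least $k/4$.
\item Otherwise $uv\notin J_0$, so the pair is outside $B$ and Lemma~\ref{lem:lists}(i) applies.
\end{itemize}
Thus the uncut instance has a solution. This proves Lemma~\ref{lem:shrink}.

\subsection{Proof of Theorem~\ref{th:simple}}

By Vizing's theorem it suffices to decide whether $k=\Delta$ colors are enough. Delete the isolated vertices, start with one hub, and apply Lemma~\ref{lem:shrink} for as long as possible. The number of edges halves each time, so there are $O(L)$ applications. Since $k\le n$, we end with $h\le\ell^{O(1)}n/k$ hubs and fewer than $hk\ell^{K_0}\le\ell^{O(1)}n$ edges. By \eqref{eq:time}, this instance is solved in polynomial space and time $2^{n\Delta^{-\alpha}\ell^{O(1)}}$. As $\ell=O(\log^5n)$, the theorem follows with $\gamma=\alpha/2$ and $K$ large enough. Randomness appears only in the proofs of existence, so the algorithm is deterministic.

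\section{Conclusions and further research}

We have shown that the chromatic index of a simple graph can be computed in subexponential time as soon as the maximum degree exceeds a fixed power of $\log n$. The symmetry between colors enters through the flips of Section~\ref{sect:hubs}, which are unavailable in the presence of lists.

Two questions remain. The first is whether time $2^{o(n)}$ is possible for all degrees. Our method needs the degree to dominate both the logarithms in the concentration bounds and the loss in the expander decomposition. The second concerns the best value of $\gamma$. Ours is very small, and we do not know whether the exponent can be brought down to $(n/\Delta)\log^{O(1)}n$.

\begin{thebibliography}{99}
\bibitem{packing} After ETH: Canonical sparsification for set packing and covering. arXiv:2612.10660, 2026.
\bibitem{ak} S.~Akmal and T.~Koana. Faster edge coloring by partition sieving. arXiv:2501.05570, 2025.
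\bibitem{bhkk} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto. Narrow sieves for parameterized paths and packings. \emph{J. Comput. Syst. Sci.} 87, 2017.
\bibitem{bhk} A.~Bj\"orklund, T.~Husfeldt, and M.~Koivisto. Set partitioning via inclusion-exclusion. \emph{SIAM J. Comput.} 39, 2009.
\bibitem{cfs} G.~Chen, F.~Folz, and S.~Shan. A sharp form of the Overfull Conjecture. arXiv:2611.32763, 2026.
\bibitem{chung} F.~Chung. \emph{Spectral Graph Theory}. AMS, 1997.
\bibitem{claude} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.
\bibitem{fj} A.~Ferber and V.~Jain. 1-factorizations of pseudorandom graphs. \emph{Random Structures Algorithms} 57, 2020.
\bibitem{grst} G.~Goranci, H.~R\"acke, T.~Saranurak, and Z.~Tan. The expander hierarchy and its applications to dynamic graph algorithms. In \emph{SODA}, 2021.
\bibitem{holyer} I.~Holyer. The NP-completeness of edge-coloring. \emph{SIAM J. Comput.} 10, 1981.
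\bibitem{kt} K.~Kawarabayashi and M.~Thorup. Deterministic edge connectivity in near-linear time. \emph{J. ACM} 66, 2019.
\bibitem{kkn} T.~Koana, S.~Kumabe, and J.~Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.
\bibitem{ks} \L.~Kowalik and A.~Soca\l a. Tight lower bounds for list edge coloring. arXiv:1804.02537, 2018.
\bibitem{openai} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
\bibitem{rodl} V.~R\"odl. On a packing and covering problem. \emph{European J. Combin.} 6, 1985.
\bibitem{schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{trevisan} L.~Trevisan. Max Cut and the smallest eigenvalue. \emph{SIAM J. Comput.} 41, 2012.
\bibitem{tropp} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
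\bibitem{vizing} V.~G. Vizing. On an estimate of the chromatic class of a $p$-graph. \emph{Diskret. Analiz} 3, 1964.
\bibitem{zaslavsky} T.~Zaslavsky. Signed graphs. \emph{Discrete Appl. Math.} 4, 1982.
\end{thebibliography}

\end{document}
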